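\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Bar-mode instability at the secular threshold]{Dynamical bar-mode instability of uniformly rotating stars at the secular threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of the dynamical bar-mode instability in uniformly rotating Newtonian stars is re-examined. The accepted threshold, $T/|W|\approx0.27$, is shown not to survive an arbitrarily weak compressibility. For polytropes, and for a wide class of other barotropic equations of state, the lowest unstable value of $T/|W|$ tends to the secular value $0.1375$ as the fluid becomes incompressible. The instability is a resonance between the bar mode and the inertial modes, and needs no dissipation, differential rotation or corotation point. It occurs in narrow windows which become dense between the two classical thresholds. Its growth rate is small and is obtained explicitly to leading order.
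\end{abstract}

\section{Introduction}

A rapidly spinning compact star can radiate gravitational waves (GWs) in the kHz band if an instability destroys its axial symmetry. Whether this happens is usually judged from $\beta=T/|W|$, the rotational energy in units of the gravitational energy. In the standard picture, reviewed by Kokkotas \cite{Kokkotas}, the bar mode ($m=2$) is unstable for $\beta\gtrsim0.14$ when viscosity or radiation reaction acts, whereas a perfect Newtonian fluid needs $\beta\gtrsim0.27$. Differential rotation is known to lower the second number. For uniform rotation the gap between the two has remained.

In this paper we prove that weakly compressible, uniformly rotating perfect fluids have exponentially growing bar modes at values of $\beta$ arbitrarily close to $0.1375$, and that this number cannot be lowered. The equilibria are exact solutions of the Euler--Poisson equations, and the perturbation of the gravitational field is fully retained.

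\section{Rotational instabilities}

\subsection{Secular and dynamical thresholds}

Both classical numbers come from the Maclaurin spheroids \cite{EFE}. These become secularly unstable at the Jacobi point, with eccentricity $e_{\rm J}=0.8127$ and $\beta_{\rm J}=0.1375$. They become dynamically unstable at the Riemann point, $e_{\rm R}=0.9529$ and $\beta_{\rm R}=0.2738$. Numerical work on polytropes has found nearly the same values when the differential rotation is mild \cite{OB,Toman,PS}, and GR reduces the dynamical value only to about $0.24$--$0.25$ \cite{SBS}. Stronger differential rotation lowers it to about $0.20$ \cite{KE}, and brings in new instabilities at $\beta\approx0.14$ \cite{Centrella} and even $\beta\sim0.01$ \cite{SKE}. The latter are tied to a corotation point inside the star \cite{WAJ,PA}, which uniform rotation does not provide. Recent rigorous stability criteria for rotating gaseous stars concern axisymmetric perturbations \cite{LW} or viscous fluids \cite{CLW}.

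Between $e_{\rm J}$ and $e_{\rm R}$ one bar mode has negative energy in the rotating frame. Its frequency lies among those of the inertial modes, whose energy is positive. It is a familiar idea that coupling waves of opposite energy produces instability \cite{Cairns,HBW}. It has been applied to convective modes and $g$-modes in rotating stars \cite{LS}, and resonances of inertial waves destabilize many triaxial Riemann ellipsoids \cite{LL}. In a Maclaurin spheroid, however, modes of different degree are exactly decoupled \cite{Bryan,LI,BO}, so their frequencies cross harmlessly. We will show that compressibility couples them at first order.

\subsection{Stiff stars}

A uniformly rotating star can reach the Jacobi point only if its equation of state (EoS) is stiff, with polytropic index below about $0.8$ \cite{James}. Let $h=\int{\rm d}p/\rho$ be the enthalpy and $n$ any smooth positive function on $[0,\infty)$. We take
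\begin{equation}
\rho=\varrho_\varepsilon(h)={\rm e}^{\varepsilon F(h)},\qquad F(h)=\int_1^h n(t)\frac{{\rm d}t}{t},
\label{eos}
\end{equation}
for $h>0$, and $\varrho_\varepsilon=0$ for $h\le0$. The local polytropic index is $\varepsilon n(h)$, and $n=1$ gives the polytrope of index $\varepsilon$. The perturbations obey the same EoS. We set $G=1$, and the reference Maclaurin spheroids have unit density and unit equatorial radius.

\medskip\noindent
{\em Theorem}. There is a finite set $E\subset(e_{\rm J},e_{\rm R}]$ with the following properties. For $e$ in any compact subset of $[0,e_{\rm R}]\setminus E$ and all small $\varepsilon>0$, there is an axisymmetric equilibrium with the EoS (\ref{eos}) which rotates uniformly at the rate of the Maclaurin spheroid of eccentricity $e$. As $\varepsilon\to0$, its $\beta$ tends to that of the spheroid, uniformly in $e$. Moreover:

(a) If $e_0<e_{\rm J}$ and $\varepsilon$ is small enough, the stars with $e\le e_0$ have no growing mode with $|m|\ge2$.

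(b) Every open interval in $(e_{\rm J},e_{\rm R})$ contains a point $e_*$ with the following property. For every small $\varepsilon$ there is an $e(\varepsilon)$, tending to $e_*$, for which the star has an $m=2$ mode with growth rate $\gamma\varepsilon+o(\varepsilon)$. The constant $\gamma>0$ is given by (\ref{gamma}) below.

\medskip
Fix any $e_1>e_{\rm J}$ below $e_{\rm R}$ and the points of $E$. Let $\beta_{\rm dyn}(\varepsilon)$ be the infimum of $\beta$ over the stars with $e\le e_1$ that have a growing $m=2$ mode. Since $\beta$ increases along the Maclaurin sequence, the theorem gives
\begin{equation}
\lim_{\varepsilon\to0}\beta_{\rm dyn}(\varepsilon)=\beta_{\rm J}=0.1375,
\end{equation}
although the incompressible threshold is $0.2738$.

In the frame rotating with angular velocity $\Omega$, a displacement $\xi\propto{\rm e}^{{\rm i}(\lambda t+m\phi)}$ satisfies \cite{LBO,IL}
\begin{equation}
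(\lambda^2-\lambda{\cal B})\xi=\nabla\psi,\qquad \psi=\delta h-U[\delta\rho],\qquad
\delta\rho=-\nabla\cdot(\rho\xi).
\label{pert}
\end{equation}
Here ${\cal B}\xi=2{\rm i}\Omega\,\hat z\times\xi$, $\delta\rho=\varrho_\varepsilon'(h)\delta h$, and $U[\sigma]=\int{\rm d}\sigma(x')/|x-x'|$. Except in the proof of (a), perturbations have $m=2$ and are symmetric about the equator. We write $\varpi$ for the cylindrical radius and $x_\perp=(x_1,x_2,0)$.

\section{Oscillations of Maclaurin spheroids}

\subsection{Bar mode and inertial modes}

We first put the classical results \cite{EFE,Bryan,LI} in a convenient form. Let $D$ be the spheroid $\varpi^2+z^2/c^2<1$, with $c^2=1-e^2$, and put $\zeta=c/e$ and $\alpha=\cot^{-1}\zeta$. The function $h_0=U[1_D]+\Omega^2\varpi^2/2-{\rm const}$ is $C^1$ in all space. In $D$ it equals $h_c(1-\varpi^2-z^2/c^2)$, and
\begin{equation}
h_c=2\pi\zeta^2(1-\zeta\alpha),\qquad \Omega^2=2\pi\zeta\omega,\qquad
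\omega=(1+3\zeta^2)\alpha-3\zeta .
\end{equation}
On $\partial D$ we use the coordinates $\mu=z/c$ and $\phi$, with ${\rm d}o={\rm d}\mu\,{\rm d}\phi$. Define the surface measure ${\rm d}\nu_0={\rm d}S/|\nabla h_0|=c\,{\rm d}o/(2h_c)$ and the operator ${\cal T}\eta=U[\eta\nu_0]$.

For an orthonormal harmonic $Y_{lm}(\mu,\phi)$, the potential ${\cal T}Y_{lm}$ is a harmonic polynomial in $D$. On $\partial D$ it equals $t_{lm}Y_{lm}$, where $t_{lm}=I_{lm}/I_{10}$ and
\begin{equation}
I_{lm}=p_{lm}(\zeta)^2\int_\zeta^\infty\frac{{\rm d}t}{(1+t^2)p_{lm}(t)^2}
=\frac{\zeta}{2l+1}\oint\frac{|Y_{lm}|^2\,{\rm d}o}{\mu^2+\zeta^2},
\label{Ilm}
\end{equation}
with $p_{lm}(t)=|P_l^m({\rm i}t)|$. The first form comes from separation of variables. The second comes from the Fourier calculation of section 5.1, applied to $Y_{lm}\nu_0$. Note that $h_c=2\pi\zeta I_{10}$.

By the first form, $I_{lm}<I_{l'm'}$ whenever $p_{lm}/p_{l'm'}$ increases on $[\zeta,\infty)$. We use this in three ways.
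\begin{itemize}
\item The ratio $p_{lm}/(1+t^2)^{|m|/2}$ is a polynomial with non-negative coefficients. Hence $t_{lm}\le t_{22}$ for $|m|\ge2$.
\item The ratio $p_{l+2,m}/p_{lm}$ increases. Indeed, the Wronskian of the two functions vanishes at $t=0$ and is then positive by Legendre's equation.
\item We have $p_{10}=t$, $p_{40}\propto35t^4+30t^2+3$ and $p_{42}\propto7t^4+8t^2+1$. Both $p_{40}/t$ and $p_{42}/t$ increase for $t^2\ge1/10$, and $\zeta^2>1/10$ for $e\le e_{\rm R}$.
\end{itemize}
It follows that
\begin{equation}
t_{l0}\le t_{40}<1,\quad t_{l2}\le t_{42}<1\qquad(l\ge4\ {\rm even},\ e\le e_{\rm R}).
\label{tless}
\end{equation}
Similarly $t_{00}>1$, and $t_{20}<1$ for $\zeta^2>1/3$, which covers $e\le e_{\rm J}$. By analyticity, $t_{20}=1$ at only finitely many $e\le e_{\rm R}$. These form the set $E$. (It contains the maximum of $\Omega$, at $e\approx0.93$.)

The incompressible form of (\ref{pert}) is
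\begin{equation}
\fl(\lambda^2-\lambda{\cal B})\xi=\nabla\psi\ \ {\rm in}\ D,\qquad
-\nabla\cdot(1_D\xi)=\eta\nu_0,\qquad \psi=(1-{\cal T})\eta\ \ {\rm on}\ \partial D,
\label{inc}
\end{equation}
with $\xi\in L^2(D)$, $\psi\in H^1(D)$ and $\eta\in L^2(\nu_0)$. We write $\lambda=2\Omega q$ and $J_l=I_{10}-I_{l2}$.

\medskip\noindent
{\em Bar mode}. Let $\chi=(x_1+{\rm i}x_2)^2$ and $y=\nabla\chi$. Then ${\cal B}y=2\Omega y$, and the displacement $y$ has $\eta=4h_c\chi$ and $\psi=k\chi$, where
\begin{equation}
k=8\pi\zeta J_2,\qquad 8J_2=\zeta(13+3\zeta^2)-(3+14\zeta^2+3\zeta^4)\alpha .
\end{equation}
Its frequencies solve $\lambda^2-2\Omega\lambda-k=0$. We have $k>0$, that is $t_{22}<1$, for $e<e_{\rm J}$, and $-\Omega^2<k<0$ for $e_{\rm J}<e<e_{\rm R}$. In the latter range the negative-energy mode has
\begin{equation}
\lambda_{\rm J}=2\Omega q_{\rm J}=\Omega-\sqrt{\Omega^2+k},\qquad 0<q_{\rm J}<1/2 .
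\end{equation}

\medskip\noindent
{\em Inertial modes}. For $0<q<1$ put $u=cq/\sqrt{1-e^2q^2}$. Bryan's coordinates are defined by $\varpi^2=(1-u_1^2)(1-u_2^2)/(1-u^2)$ and $z=cu_1u_2/u$. For even $l$, the polynomial $\psi_l\propto P_l^2(u_1)P_l^2(u_2){\rm e}^{2{\rm i}\phi}$ gives a divergence-free field $w_l=(\lambda^2-\lambda{\cal B})^{-1}\nabla\psi_l$. If $P_l^2(u)\ne0$ we normalize $\psi_l=Y_{l2}$ on $\partial D$. Differentiation at $u_1=u$ then gives the normal displacement
\begin{equation}
w_l\cdot{\rm d}{\bf S}=\frac{cS_l}{2\Omega^2}\,Y_{l2}\,{\rm d}o,
\label{flux}
\end{equation}
where
\begin{equation}
\fl S_l(e,q)=\frac{1}{2(1-q^2)}\left[\frac{G_l(u)}{u}-\frac2q\right]
=\sum_{i=1}^{l/2-1}\frac{1}{(1-e^2q^2)(u^2-s_i)}-\frac{1}{q(1-q)} .
\label{Sl}
\end{equation}
Here $G_l=(1-u^2)\,{\rm d}\ln P_l^2/{\rm d}u$, and the $s_i\in(0,1)$ are the squares of the positive zeros of $P_l''$. The last condition in (\ref{inc}) becomes Bryan's frequency equation,
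\begin{equation}
J_lS_l=\omega .
\label{bryan}
\end{equation}
For $l=2$ this is the bar-mode equation.

Integration by parts and (\ref{flux}) give $\int_D\bar w_l(q')\cdot\nabla\psi_l(q)=cS_l(q')/(2\Omega^2)$. Subtract the conjugate identity with $q$ and $q'$ exchanged, and let $q'\to q$. The result is
\begin{equation}
E_w\equiv\int_D\bar w_l\cdot(2\lambda-{\cal B})w_l=-\frac{c}{4\Omega^3}\,\partial_qS_l .
\label{Ew}
\end{equation}
Also $\lambda E_w=\lambda^2\int_D|w_l|^2+cS_l/(2\Omega^2)$. At a root of (\ref{bryan}) with $l\ge4$ this is positive, because $J_l>0$. Such a root is therefore simple, and it defines an analytic branch $\lambda_l(e)$.

\subsection{Resonances}

We call $e\in(e_{\rm J},e_{\rm R})$ {\em resonant of degree} $l$ if $q_{\rm J}(e)$ solves (\ref{bryan}) for an even $l\ge4$.

\medskip\noindent
{\em Lemma 1}. For all large even $l$, any given open interval in $(e_{\rm J},e_{\rm R})$ contains a resonance of degree $l$ at which $\lambda_{\rm J}-\lambda_l$ changes sign.

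\smallskip\noindent
{\em Proof}. Along $q=q_{\rm J}(e)$ the function $u$ is analytic and positive, and it tends to zero at $e_{\rm J}$. It is thus strictly monotone on some subinterval of the given interval. The zeros of $P_l''$ become dense as $l\to\infty$, so for large $l$ the range of $u^2$ on this subinterval contains two consecutive $s_i$. Between them $S_l$ runs from $+\infty$ to $-\infty$, while $\omega/J_l$ stays finite. Hence $S_l-\omega/J_l$ has a zero at which it changes sign. Since $\partial_qS_l\ne0$ there, so does $\lambda_{\rm J}-\lambda_l$. $\square$

\medskip
The inertial frequencies are dense, so infinitely many modes might be resonant at once. A transcendence argument rules this out.

\medskip\noindent
{\em Lemma 2}. A resonance has only one degree $l$. Every solution of (\ref{inc}) with $\lambda=\lambda_{\rm J}$ and $\oint\bar\chi\eta\,{\rm d}\nu_0=0$ is then a multiple of $w_l$.

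\smallskip\noindent
{\em Proof}. Suppose that $J_jS_j=\omega$ for $j=2,l,l'$, with $4\le l<l'$. Dividing $P_j^2(\mu)^2$ by $\mu^2+\zeta^2$ in (\ref{Ilm}) shows that $J_j$ is affine in $\alpha$. Its coefficients are polynomials in $\zeta$ over $\mathbb Q$, and the coefficient $J_j^{(1)}$ of $\alpha$ has degree $2j$. We also have the identity
\begin{equation}
(3+14\zeta^2+3\zeta^4)\,\omega+8(1+3\zeta^2)J_2=4\zeta .
\label{id}
\end{equation}
Consequently $J_j=a_j\omega-b_jJ_2$ with $a_j,b_j\in\mathbb Q(\zeta)$, and $b_j=(2/\zeta)[\omega J_j^{(1)}-(1+3\zeta^2)J_j]$. As $\zeta\to\infty$,
\begin{equation}
\omega\sim\frac{4}{15\zeta^3},\qquad \frac{J_j}{\omega}\sim\frac{5(j-1)}{2(2j+1)}\,\zeta^2,
\end{equation}
so $b_j$ is of exact order $\zeta^{2j-4}$ for $j\ge4$.

The equation for $j=2$ reads $J_2=-\omega q(1-q)$. The point $(\zeta,q)$ therefore lies on the two algebraic curves
\begin{equation}
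S_j\,[a_j+b_jq(1-q)]=1,\qquad j=l,l',
\label{curves}
\end{equation}
which are defined over $\mathbb Q$. If they have no common component through this point, $\zeta$ and $q$ are algebraic. Then $\omega$ is algebraic by (\ref{id}), and so is $\alpha$. This contradicts Lindemann's theorem \cite{Baker}, by which a non-zero algebraic number has a transcendental cotangent.

A common component cannot be a line $\zeta={\rm const}$, because $S_l$ has more than two poles in $q$. It therefore has a branch $q(\zeta)$, possibly complex, given by a Puiseux series at $\zeta=\infty$. Along this branch (\ref{curves}) reads
\begin{equation}
\frac1{S_j}-\frac{J_j}{\omega}=b_jX,\qquad X=q(1-q)+\frac{J_2}{\omega}.
\label{X}
\end{equation}

Suppose first that $q\to\infty$. Then $S_j\sim j/(2q^2)$, so $X=o(|q|^2+\zeta^2)$ and hence $q^2\sim\zeta^2/2$. The left side of (\ref{X}) is asymptotic to $\zeta^2[1/j-5(j-1)/(4j+2)]$, and the bracket is negative for $j\ge4$. Thus $b_l/b_{l'}$ has a non-zero limit, which is false.

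Suppose instead that $q\to q_0$, a finite limit. Then $X\sim\zeta^2/2$, so $S_l$ and $S_{l'}$ are $O(e^6)$. By (\ref{Sl}), $q_0$ is not $0$, $1$ or a zero of $P_l''P_{l'}''$. Nor is it $-1$, since $S_l(0,-1)>0$. Equation (\ref{Sl}) gives $G_l(u)-G_{l'}(u)=O(e^6)$, with $u\to q_0$. Legendre's equation is $G_j'=-j(j+1)+(4-G_j^2)/(1-u^2)$, so the zero of $G_l-G_{l'}$ at $q_0$ is simple. Hence $u=q_0+O(e^6)$, and (\ref{Sl}) then gives $q=q_0+O(e^6)$. But
\[
u^2-q^2=-\frac{e^2q^2(1-q^2)}{1-e^2q^2}
\]
is of exact order $e^2$. This contradiction proves the first statement.

Now take a solution of (\ref{inc}) and write $\eta=\sum_j\eta_jY_{j2}$. The matrix $\lambda^2-\lambda{\cal B}$ is Hermitian, so $\int_D\xi\cdot\nabla\bar\psi_j=\int_D\bar w_j\cdot\nabla\psi$. Integrating both sides by parts gives $(J_jS_j-\omega)\eta_j=0$. If $P_j^2(u)=0$, the unnormalized $\psi_j$ vanishes on $\partial D$ while its flux does not, and we get $J_j\eta_j=0$ instead. Since $\eta_2=0$ by hypothesis, only $\eta_l$ can be non-zero.

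After subtracting a multiple of $w_l$ we have $\eta=0$, and $\psi=0$ on $\partial D$. Extended by zero, $\psi$ is then a compactly supported solution of the constant-coefficient equation $\nabla\cdot(\lambda^2-\lambda{\cal B})^{-1}\nabla\psi=0$ in all space. Its Fourier transform vanishes, and so does $\xi$. $\square$

\section{Weakly compressible stars}

\subsection{Equilibrium}

Fix $e_*\in[0,e_{\rm R}]\setminus E$. From now on a limit means $\varepsilon\to0$ and $e\to e_*$ along any sequence. We write $D_*$, $h_*$ and $\nu_*$ for $D$, $h_0$ and $\nu_0$ at $e_*$. Uniformity on compact sets of $e$ follows from such statements by compactness. We work in a closed spheroid ${\cal N}$, slightly larger than $D_*$, such that $x\cdot\nabla h_*<0$ in a collar of $\partial D_*$ reaching $\partial{\cal N}$.

Call a family of measures on ${\cal N}$ {\em tame} if their total variation in every ball of radius $r$ is at most $Cr^2$. Bounded families in $L^3$ are tame. We need two elementary facts.

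(i) Consider a kernel, smooth off the diagonal, which is $O(|x-x'|^{-1})$ and has gradient $O(|x-x'|^{-2})$. Summing over dyadic shells shows that the potentials of a tame family are bounded in $C^{3/4}$. The region $|x-x'|<r$ contributes $O(r)$ to the potential and $O(r^{1/2})$ to the $L^2$ norm of its gradient. Hence, if a tame family converges weakly, its potentials converge in $C^{1/2}$ and their gradients converge in $L^2$.

(ii) For $H$ close to $h_*$ in Lipschitz norm, the measures $\varrho_\varepsilon'(H)\,{\rm d}^3x$ are tame. They tend weakly to $\nu_*$ when $\varepsilon$ and this distance tend to zero. Indeed, $\varrho_\varepsilon'(H)=O(\varepsilon)$ away from the collar. In the collar we use $H$ as the variable along each ray from the origin, and ${\rm d}\varrho_\varepsilon$ tends to a unit mass at $H=0$.

\medskip\noindent
{\em Lemma 3}. For small $\varepsilon$ and $e$ near $e_*$ there is an equilibrium $\rho=\varrho_\varepsilon(h)$ with the angular velocity of the spheroid $e$. In the limit $h-h_0\to0$ in $C^1({\cal N})$ and $(h-h_0)/\varepsilon\to h_1$ uniformly. The family $\sigma_\varepsilon=(\rho-1_D)/\varepsilon$ is tame and converges weakly to
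\begin{equation}
\sigma=F(h_*)1_{D_*}+h_1\nu_*,\qquad h_1=U[\sigma].
\label{first}
\end{equation}

\noindent
{\em Proof}. In the manner of Lichtenstein \cite{Lich}, we put $h=h_0+v$ and write the equilibrium condition as
\[
(1-{\cal T})v={\cal R}(v)\equiv U[\varrho_\varepsilon(h_0+v)-1_D]-{\cal T}v .
\]
We work with axisymmetric, equatorially symmetric functions in $C^{1/2}({\cal N})$. There ${\cal T}$ is compact and continuous in $e$ by (i). Since $t_{l0}\ne1$ for all even $l$, the operator $1-{\cal T}$ has a uniformly bounded inverse.

Consider the closed set on which $\|v\|_{C^{1/2}}\le A\varepsilon$ and the Lipschitz constant of $v$ is at most $\delta$. In $D$ we have $|\varrho_\varepsilon(h_0)-1|\le C\varepsilon(1+|\ln h_0|)$, so ${\cal R}(0)=O(\varepsilon)$. Also
\[
\fl{\cal R}(v)-{\cal R}(\tilde v)=U[(v-\tilde v)(\tilde\nu-\nu_0)],\qquad
{\rm d}\tilde\nu=\int_0^1\varrho_\varepsilon'\big(h_0+\tilde v+t(v-\tilde v)\big)\,{\rm d}t\;{\rm d}^3x .
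\]
The unit ball of $C^{1/2}$ is compact in $C^0$. By (i) and (ii), the Lipschitz constant of ${\cal R}$ is therefore as small as we like once $\delta$, $\varepsilon$ and $|e-e_*|$ are small. For large $A$, the map $v\mapsto v'=(1-{\cal T})^{-1}{\cal R}(v)$ is thus a contraction and preserves the bound $A\varepsilon$.

To check the other bound, write
\[
v'=U[\varrho_\varepsilon(h_0+v)-1_D]+{\cal T}(v'-v).
\]
The first term tends to zero in $C^1$, because its source tends to zero in $L^4$. The second is a single-layer potential with H\"older density of size $O(\varepsilon)$, so its Lipschitz constant is $O(\varepsilon)$. Hence a fixed point exists, and it tends to zero in $C^1$. As $h<0$ near $\partial{\cal N}$, setting $\rho=0$ outside ${\cal N}$ gives an equilibrium.

Finally,
\[
\sigma_\varepsilon=\frac{\varrho_\varepsilon(h_0)-1_D}{\varepsilon}+\frac{v}{\varepsilon}\,\tilde\nu ,
\]
where $\tilde\nu$ is taken with $\tilde v=0$. The first term tends to $F(h_*)1_{D_*}$ in $L^3$. Every uniform limit point of $v/\varepsilon$ satisfies (\ref{first}), which has only one solution. $\square$

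\medskip
In particular $\rho-1_D\to0$ in every $L^p$ with $p<\infty$, so $\beta$ converges to its Maclaurin value. The surface of the star lies within $O(\varepsilon)$ of $\partial D$.

\subsection{Energy of the perturbations}

Let $\langle\xi',\xi\rangle=\int\rho\,\bar\xi'\cdot\xi$ and ${\rm d}\nu=\varrho_\varepsilon'(h)\,{\rm d}^3x$. The displacements of finite energy form the space ${\cal V}$ of $\xi\in L^2(\rho)$ for which $-\nabla\cdot(\rho\xi)=\delta h\,\nu$ with $\delta h\in L^2(\nu)$. This equation is understood in all space, so that no mass crosses the surface. We use the norm $\|\xi\|_{\cal V}^2=\|\xi\|^2+\|\delta h\|_\nu^2$. The space contains all smooth fields. The potential energy is the form
\begin{equation}
{\cal K}(\xi',\xi)=\int\overline{\delta h'}\,\big(\delta h-U[\delta h\,\nu]\big)\,{\rm d}\nu .
\end{equation}
Since $\|\nabla U[\delta\rho]\|_{L^2}\le4\pi\|\rho\xi\|_{L^2}$, this form is closed and bounded below, and it defines a self-adjoint operator. Equation (\ref{pert}) is ${\cal Q}_\lambda\xi=0$, with ${\cal Q}_\lambda={\cal K}+\lambda{\cal B}-\lambda^2$.

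\medskip\noindent
{\em Lemma 4}. For small $\varepsilon$ and $e$ near $e_*$, we have ${\cal K}(\xi,\xi)\ge\kappa_0\|\delta h\|_\nu^2$ with a fixed $\kappa_0>0$ in each of two cases:
\begin{itemize}
\item $e_*<e_{\rm J}$, and $\xi$ contains only $|m|\ge2$;
\item $e_{\rm J}<e_*<e_{\rm R}$, and $\xi$ is a symmetric $m=2$ displacement with $\langle y,\xi\rangle=0$.
\end{itemize}

\noindent
{\em Proof}. Take any sequence with $\|\delta h\|_\nu=1$. By (ii) and the Cauchy--Schwarz inequality, a subsequence has $\delta h\,\nu\to\eta\nu_*$ weakly, with $\|\eta\|_{\nu_*}\le1$. By tameness and Schur's test, the region $|x-x'|<r$ contributes $O(r)$ to the gravitational term of ${\cal K}$. Elsewhere the kernel is continuous, so this term tends to $\oint\bar\eta\,{\cal T}\eta\,{\rm d}\nu_*$.

In the first case the limit is at most $t_{22}<1$. In the second case $\int\bar\chi\,\delta\rho=\langle y,\xi\rangle=0$, so $\eta$ has no $l=2$ part and the limit is at most $t_{42}<1$. $\square$

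\medskip
The frequency of a mode solves $\lambda^2\|\xi\|^2-\lambda\langle\xi,{\cal B}\xi\rangle-{\cal K}(\xi,\xi)=0$, and so it is real when ${\cal K}(\xi,\xi)\ge0$. This proves part (a) of the theorem.

\section{Coupling of the bar mode to inertial modes}

Let $e_*\notin E$ be resonant of degree $l$, with frequency $\lambda_*=2\Omega q$. For a divergence-free polynomial field $w$ we have $\delta h=-w\cdot\nabla h$. The equilibrium condition and an integration by parts then give ${\cal K}w=\nabla\Psi[w]$, where
\begin{eqnarray}
\Psi[w]={\cal L}_w[\rho]-\Omega^2\,w\cdot x_\perp, \label{Psi}\\
{\cal L}_w[\rho](x)=\int\rho(x')\,\frac{[w(x)-w(x')]\cdot(x-x')}{|x-x'|^3}\,{\rm d}^3x' .
\end{eqnarray}
This kernel satisfies (i). Let $\Psi_0[w]$ be (\ref{Psi}) with $\rho=1_D$. It is bounded in $C^{1,3/4}({\cal N})$, and in $D$ it equals the polynomial $-w\cdot\nabla h_0-{\cal T}(-w\cdot\nabla h_0)$. We have exactly
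\[
\Psi[w]=\Psi_0[w]+\varepsilon{\cal L}_w[\sigma_\varepsilon].
\]

For the bar field, $\Psi_0[y]=k\chi$ in $D$. The part of the star outside $D$ has thickness $O(\varepsilon)$, and there $\nabla(\Psi_0[y]-k\chi)=O(\varepsilon^{3/4})$. Its $L^2$ norm is thus $o(\varepsilon)$. By Lemma 3 and (i),
\begin{equation}
{\cal K}y=ky+\varepsilon f_\varepsilon,\qquad \sqrt\rho\,f_\varepsilon\to1_{D_*}f\ \ {\rm in}\ L^2,\qquad f=\nabla{\cal L}_y[\sigma].
\label{Ky}
\end{equation}

\subsection{The coupling integral}

The strength of the coupling is $\Gamma=\int_{D_*}\bar w_l\cdot f$. In this subsection all Maclaurin quantities are evaluated at $e_*$. The EoS enters only through
\begin{equation}
M_l=\int_{-1}^1P_l(t)\Sigma(t)\,{\rm d}t,\qquad \Sigma(t)=\pi\int_0^{1-t^2}F(h_ct')\,{\rm d}t' .
\end{equation}
The shape enters through $g_l=A_l+\zeta B_lC_l/[2(I_{10}-I_{l0})]$, where
\begin{equation}
\fl A_l=\int_{-1}^1\frac{(1-\mu^2)^2P_l''}{(\mu^2+\zeta^2)^2}\,{\rm d}\mu,\quad
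B_l=\int_{-1}^1\frac{P_l\,{\rm d}\mu}{\mu^2+\zeta^2},\quad
C_l=\int_{-1}^1\frac{(1-\mu^2)^2P_l''P_l}{(\mu^2+\zeta^2)^2}\,{\rm d}\mu .
\end{equation}
We write $Y_{l2}=c_l(1-\mu^2)P_l''{\rm e}^{2{\rm i}\phi}$, with $c_l^2=(2l+1)(l-2)!/[4\pi(l+2)!]$.

\medskip\noindent
{\em Lemma 5}. We have
\begin{equation}
\Gamma=-\frac{4\pi c\,\zeta^4}{\Omega^2}\,c_lS_lM_lg_l ,
\label{Gam}
\end{equation}
and $g_l\ne0$ for every even $l\ge4$. For polytropes,
\begin{equation}
M_l=\frac{16\pi}{(l-2)l(l+1)(l+3)} .
\label{Ml}
\end{equation}
For any EoS (\ref{eos}), $M_l\ne0$ for all large even $l$, uniformly in $e_*$.

\smallskip\noindent
{\em Proof}. By (\ref{flux}), $\Gamma=(cS_l/2\Omega^2)\oint\bar Y_{l2}\,{\cal L}_y[\sigma]\,{\rm d}o$. We evaluate this in Fourier space, using polar coordinates $(\kappa,\mu,\phi)$ for the scaled wave vector $(k_1,k_2,ck_3)$.

Both $U$ and ${\cal L}_y$ are convolutions. Their kernels are $1/|x|$ and $-y\cdot\nabla(1/|x|)$, whose transforms have the form $\Theta/\kappa^2$ with
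\begin{equation}
\Theta_U=\frac{4\pi\zeta^2}{\mu^2+\zeta^2},\qquad
\Theta_{\cal L}=-\frac{16\pi\zeta^4(1-\mu^2){\rm e}^{2{\rm i}\phi}}{(\mu^2+\zeta^2)^2}.
\end{equation}
If $Y$ is a harmonic of degree $l$, the surface layer $Y{\rm d}o$ has transform $4\pi(-{\rm i})^lj_l(\kappa)Y$. The volume part of $\sigma$ has transform $c\int_{-1}^1\Sigma(t){\rm e}^{-{\rm i}\kappa t}{\rm d}t$. For even $l$ and $l'$, the radial integrals follow from
\[
\int_{-1}^1P_l\,{\rm e}^{-{\rm i}\kappa t}{\rm d}t=2(-{\rm i})^lj_l(\kappa),\qquad
\int_0^\infty j_lj_{l'}\,{\rm d}\kappa=\frac{\pi\delta_{ll'}}{2(2l+1)} .
\]
All the measures have finite gravitational energy, so Parseval's formula applies. For either operator ${\cal O}$ it gives
\begin{equation}
\oint\bar Y\,{\cal O}[\sigma]\,{\rm d}o=\frac1{4\pi}\oint\bar Y\,\Theta_{\cal O}\,(M_l+\theta_lP_l)\,{\rm d}o ,
\label{pars}
\end{equation}
where $(2l+1)h_c\theta_l/(2\pi)$ is the coefficient of $P_l$ in $h_1$ on $\partial D_*$.

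Take first ${\cal O}=U$ and $Y=P_l$, and use $h_1=U[\sigma]$ and (\ref{Ilm}). Then (\ref{pars}) becomes
\[
4\pi\zeta I_{10}\theta_l=2\pi\zeta^2M_lB_l+4\pi\zeta I_{l0}\theta_l ,
\]
which determines $\theta_l$. Taking next ${\cal O}={\cal L}_y$ and $Y=Y_{l2}$, the right side of (\ref{pars}) is $-8\pi\zeta^4c_lM_lg_l$. This proves (\ref{Gam}).

As polynomials in $s=\mu^2$, $P_l$ and $P_l''$ are orthogonal polynomials on $(0,1)$. Their degrees are $l/2$ and $l/2-1$, and their weights are $s^{-1/2}$ and $s^{-1/2}(1-s)^2$. The weighted integral of an orthogonal polynomial of degree $d$, with positive leading coefficient, against a function has the sign of the $d$th derivative of that function, when this sign is constant. (Subtract the Lagrange interpolant at the zeros.) Thus $B_l$ has the sign $(-1)^{l/2}$, and $A_l$ has the opposite sign.

Put $L=l(l+1)$ and $V=(1-\mu^2)/(\mu^2+\zeta^2)^2$. Then $(\mu V)'\ge(\mu^2-3)/(\mu^2+\zeta^2)^2$. Legendre's equation and an integration by parts give
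\[
\fl -C_l=\int_{-1}^1(P_l)^2\,[(\mu V)'+LV]\,{\rm d}\mu
\ge\int_{-1}^1(P_l)^2\,\frac{(L-1)(1-\mu^2)-2}{(\mu^2+\zeta^2)^2}\,{\rm d}\mu .
\]
The numerator and $(\mu^2+\zeta^2)^{-2}$ both decrease with $\mu^2$. The mean of $1-\mu^2$ with weight $(P_l)^2$ is $(2L-2)/(4L-3)>2/5$, and $L\ge20$, so the numerator has positive mean. Chebyshev's integral inequality now gives $C_l<0$. By (\ref{tless}) the two terms of $g_l$ have the same sign, and $g_l\ne0$.

For polytropes, $\Sigma=\pi(1-t^2)\ln(1-t^2)$ up to a quadratic polynomial. The Legendre operator $\partial_t(1-t^2)\partial_t$ maps $(1-t^2)\ln(1-t^2)$ to $[4-6(1-t^2)]\ln(1-t^2)$ plus a quadratic. Together with $\int_{-1}^1P_l\ln(1-t^2)\,{\rm d}t=-4/L$, this gives (\ref{Ml}). In general $F(h)-n(0)\ln h$ is smooth up to $h=0$. Hence $M_l$ is $n(0)$ times (\ref{Ml}) plus a term which decays faster than any power of $l$. $\square$

\subsection{Growth of the bar mode}

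By Lemmas 1 and 5, every open interval in $(e_{\rm J},e_{\rm R})$ contains a resonance $e_*\notin E$ at which $\Gamma\ne0$ and $\lambda_{\rm J}-\lambda_l$ changes sign. We fix one. For any real $\tau$ and all small $\varepsilon$ we can choose $e\to e_*$ so that $\lambda_{\rm J}(e)-\lambda_l(e)=\varepsilon\tau$. We look for modes with
\begin{equation}
\lambda=\lambda_l(e)+\varepsilon Z,\qquad {\rm Im}\,Z\ne0 .
\end{equation}

\medskip\noindent
{\em Reduction to one equation}. On the subspace ${\cal V}_\perp$ orthogonal to $y$, Lemma 4 and the identity
\[
{\rm Im}\,\frac{{\cal Q}_\lambda(\xi,\xi)}{\lambda}=-{\rm Im}\,\lambda\left[\frac{{\cal K}(\xi,\xi)}{|\lambda|^2}+\|\xi\|^2\right]
\]
show that ${\cal Q}_\lambda$ is coercive. By the Lax--Milgram theorem there is a unique $\xi\in{\cal V}_\perp$, analytic in $Z$, such that
\begin{equation}
{\cal Q}_\lambda(\xi',\xi)=-\varepsilon\langle\xi',f_\varepsilon\rangle\quad{\rm for\ all}\ \xi'\in{\cal V}_\perp,\qquad
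\|\xi\|_{\cal V}\le\frac{C}{|{\rm Im}\,Z|}.
\label{LM}
\end{equation}
By (\ref{Ky}) and ${\cal B}y=2\Omega y$, the displacement $y+\xi$ is an exact mode if
\begin{equation}
\Delta_\varepsilon(Z)\equiv\varepsilon^{-1}(k+2\Omega\lambda-\lambda^2)\|y\|^2+\langle y,f_\varepsilon\rangle+\langle f_\varepsilon,\xi\rangle=0 .
\end{equation}
Since ${\cal Q}_\lambda(y,\xi)=\varepsilon\langle f_\varepsilon,\xi\rangle$, we also have
\begin{equation}
|{\cal Q}_\lambda(\xi',\xi)|\le C_Z\,\varepsilon\|\xi'\|\quad{\rm for\ all}\ \xi'\in{\cal V}.
\label{small}
\end{equation}

\medskip\noindent
{\em The incompressible limit}. Fix $Z$, and let $\delta h$ and $\psi$ belong to $\xi$. By (\ref{small}), $\nabla\psi=(\lambda^2-\lambda{\cal B})\xi+O(\varepsilon)$ in $L^2(\rho)$. Because $m=2$, we have $|\psi|\le\varpi|\nabla\psi|/2$. Thus $\psi$ is bounded in $L^2(\rho)$, and so is $\delta h=\psi+U[\delta\rho]$.

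Pass to a subsequence along which $\sqrt\rho\,\xi$, $\sqrt\rho\,\psi$ and $\delta h\,\nu$ converge weakly to $\xi_0$, $\psi_0$ and $\eta\nu_*$. Then $\sqrt\rho\,\delta h$ converges weakly to $\psi_0+{\cal T}\eta$ in $D_*$. The first two equations of (\ref{inc}) hold in the limit, with $\lambda=\lambda_*$, and $\oint\bar\chi\eta\,{\rm d}\nu_*=0$.

It remains to recover the surface condition. For continuous $g$, (i) gives
\[
\int g\psi\,{\rm d}\nu=\int(g-U[g\nu])\,\delta h\,{\rm d}\nu\to\oint g\,(1-{\cal T})\eta\,{\rm d}\nu_* .
\]
For a smooth field $\xi'$ we have ${\cal K}(\xi',\xi)=-\int\psi\,\bar\xi'\cdot\nabla h\,{\rm d}\nu-\int\rho\psi\nabla\cdot\bar\xi'$. The limit of (\ref{small}) is therefore
\[
\oint[(1-{\cal T})\eta]\;\bar\xi'\cdot{\rm d}{\bf S}=\int_{D_*}(\psi_0\nabla\cdot\bar\xi'+\bar\xi'\cdot\nabla\psi_0).
\]
This says that $\psi_0=(1-{\cal T})\eta$ on $\partial D_*$. By Lemma 2, $\xi_0=a\,w_l$ for some number $a$.

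\medskip\noindent
{\em Amplitude of the inertial mode}. Let $w$ and $\psi_l$ be Bryan's mode at $e$, with frequency $\lambda_l(e)$. In $D$ the polynomial $\Psi_0[w]-\psi_l$ vanishes on $\partial D$, by (\ref{bryan}). It therefore equals $h_0R$, where $R$ is a polynomial depending continuously on $e$. Both expressions are $C^1$ across $\partial D$, uniformly in $e$, so they differ by $o(\varepsilon)$ throughout the star. By Lemma 3,
\[
\Psi[w]-\psi_l=hR+\varepsilon g+o(\varepsilon),\qquad g={\cal L}_{w_l}[\sigma]-h_1R,
\]
uniformly in the star, with $g$ continuous. The gradient of the left side is ${\cal Q}_{\lambda_l}w$.

The EoS gives $h\,{\rm d}\nu=\varepsilon n(h)\rho\,{\rm d}^3x$, so the term $hR$ also contributes at order $\varepsilon$:
\[
\varepsilon^{-1}{\cal Q}_{\lambda_l}(w,\xi)=\int n(h)\bar R\,\delta h\,\rho\,{\rm d}^3x+\int\bar g\,\delta h\,{\rm d}\nu+o(1)\to a\,d .
\]
The constant $d$ is obtained by inserting the limiting $\delta h$ and $\eta$ of the mode $w_l$. It does not depend on $Z$, $\tau$ or the subsequence.

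Since $Y_{l2}$ is orthogonal to $\chi$ on $\partial D_*$, we have $\langle y,w\rangle\to0$. We use the projection of $w$ on ${\cal V}_\perp$ as the test field in (\ref{LM}), together with ${\cal Q}_\lambda={\cal Q}_{\lambda_l}+\varepsilon Z({\cal B}-2\lambda_l-\varepsilon Z)$. Dividing by $\varepsilon$ and taking the limit, we find
\begin{equation}
a\,(d-ZE_w)=-\Gamma .
\end{equation}
As $\Gamma\ne0$, the bracket cannot vanish at any non-real $Z$, so $d$ is real. The amplitude $a$ is the same for every subsequence.

\medskip\noindent
{\em Growth rate}. We have $k+2\Omega\lambda-\lambda^2=(\lambda-\lambda_{\rm J})(2\Omega-\lambda_{\rm J}-\lambda)$ and $\|y\|^2\to64\pi c/15$. Hence
\begin{equation}
\Delta_\varepsilon(Z)\to E_y(Z-Z_y)+\frac{|\Gamma|^2}{E_w(Z-Z_w)},\qquad
E_y=\frac{128\pi c\,\Omega(1-2q)}{15}>0 .
\label{limit}
\end{equation}
Here $Z_w=d/E_w$ and $Z_y=\tau-E_y^{-1}\int_{D_*}\bar y\cdot f$. Both are real, the latter because ${\cal K}$ is self-adjoint. The functions $\Delta_\varepsilon$ are analytic and locally bounded off the real axis, so the convergence is locally uniform there.

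The zeros of the limit satisfy $(Z-Z_y)(Z-Z_w)=-\gamma^2$, with $\gamma^2=|\Gamma|^2/(E_yE_w)$. They are non-real for the interval of $\tau$ in which $|Z_y-Z_w|<2\gamma$. By Hurwitz's theorem the star then has exact modes with
\begin{equation}
{\rm Im}\,\lambda=\pm\,\varepsilon\sqrt{\gamma^2-(Z_y-Z_w)^2/4}+o(\varepsilon).
\end{equation}
Choosing $\tau$ so that $Z_y=Z_w$ proves part (b) of the theorem. From (\ref{Ew}), (\ref{Gam}) and (\ref{limit}),
\begin{equation}
\gamma^2=\frac{15(2l+1)(l-2)!}{8(l+2)!}\;
\frac{\zeta^8M_l^2g_l^2S_l^2}{\Omega^2(1-2q)\,|\partial_qS_l|},
\label{gamma}
\end{equation}
evaluated at the resonance. $\square$

\medskip\noindent
{\em Gravitational waves}. The growing mode is a genuine bar, since its quadrupole moment $\int\bar\chi\,\delta\rho=\|y\|^2$ does not vanish. In the limit it radiates at the frequency $(2\Omega-\lambda_*)/2\pi$, between $\Omega/2\pi$ and $\Omega/\pi$. Its pattern speed $\Omega-\lambda_*/2$ differs from that of the fluid everywhere. A corotation point is therefore not necessary for dynamical instability below $\beta=0.27$.

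The instability is, however, weak. The integrals $A_l$ and $B_l$ decay exponentially with $l$. A resonance needs $u^2$ to exceed the smallest $s_i$, so its degree is large near the Jacobi point. For orientation only, a rough hand evaluation of (\ref{gamma}) for the polytropic resonance $l=18$, just below $e_{\rm R}$, gives $\gamma$ of a few times $10^{-6}\,\Omega$. We expect the dissipative instabilities to be faster in real neutron stars, and the GW amplitudes quoted in \cite{Kokkotas} are not changed by our result.

In summary, $\beta\approx0.27$ marks the onset of rapid bar formation, but it is not the stability boundary of a uniformly rotating perfect fluid. For weakly compressible stars that boundary approaches the secular one. We have not given an explicit bound on how small $\varepsilon$ must be, and it remains open whether the two thresholds coincide exactly at a fixed polytropic index.

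\section*{References}
\begin{thebibliography}{99}
\bibitem{Kokkotas} Kokkotas K D 2004 High-frequency sources of gravitational waves {\it Class. Quantum Grav.} {\bf 21} S501
\bibitem{EFE} Chandrasekhar S 1969 {\it Ellipsoidal Figures of Equilibrium} (New Haven: Yale University Press)
\bibitem{OB} Ostriker J P and Bodenheimer P 1973 {\it Astrophys. J.} {\bf 180} 171
\bibitem{Toman} Toman J, Imamura J N, Pickett B K and Durisen R H 1998 {\it Astrophys. J.} {\bf 497} 370
\bibitem{PS} Paschalidis V and Stergioulas N 2017 {\it Living Rev. Relativ.} {\bf 20} 7
\bibitem{SBS} Shibata M, Baumgarte T W and Shapiro S L 2000 {\it Astrophys. J.} {\bf 542} 453
\bibitem{KE} Karino S and Eriguchi Y 2003 {\it Astrophys. J.} {\bf 592} 1119
\bibitem{Centrella} Centrella J M, New K C B, Lowe L L and Brown J D 2001 {\it Astrophys. J.} {\bf 550} L193
\bibitem{SKE} Shibata M, Karino S and Eriguchi Y 2003 {\it Mon. Not. R. Astron. Soc.} {\bf 343} 619
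\bibitem{WAJ} Watts A L, Andersson N and Jones D I 2005 {\it Astrophys. J.} {\bf 618} L37
\bibitem{PA} Passamonti A and Andersson N 2015 {\it Mon. Not. R. Astron. Soc.} {\bf 446} 555
\bibitem{LW} Lin Z and Wang Y 2023 {\it Commun. Math. Phys.} {\bf 402} 1725
\bibitem{CLW} Cheng M, Lin Z and Wang Y 2026 {\it Preprint} arXiv:2609.10098
\bibitem{Cairns} Cairns R A 1979 {\it J. Fluid Mech.} {\bf 92} 1
\bibitem{HBW} Hagerty P, Bloch A M and Weinstein M I 2003 {\it SIAM J. Appl. Math.} {\bf 64} 484
\bibitem{LS} Lee U and Saio H 1986 {\it Mon. Not. R. Astron. Soc.} {\bf 221} 365
\bibitem{LL} Lebovitz N R and Lifschitz A 1996 {\it Astrophys. J.} {\bf 458} 699
\bibitem{Bryan} Bryan G H 1889 {\it Phil. Trans. R. Soc.} A {\bf 180} 187
\bibitem{LI} Lindblom L and Ipser J R 1999 {\it Phys. Rev.} D {\bf 59} 044009
\bibitem{BO} Braviner H J and Ogilvie G I 2014 {\it Mon. Not. R. Astron. Soc.} {\bf 441} 2321
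\bibitem{James} James R A 1964 {\it Astrophys. J.} {\bf 140} 552
\bibitem{LBO} Lynden-Bell D and Ostriker J P 1967 {\it Mon. Not. R. Astron. Soc.} {\bf 136} 293
\bibitem{IL} Ipser J R and Lindblom L 1990 {\it Astrophys. J.} {\bf 355} 226
\bibitem{Baker} Baker A 1975 {\it Transcendental Number Theory} (Cambridge: Cambridge University Press) ch 1
\bibitem{Lich} Lichtenstein L 1933 {\it Gleichgewichtsfiguren rotierender Fl\"ussigkeiten} (Berlin: Springer)
\end{thebibliography}

\end{document}
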